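\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}

\title{Resolution of the identity and statistical properties\\ of London coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that London coherent states resolve the identity, without any modification, with an explicit positive weight. This solves an open problem. The construction covers a large class of London-type states, some of which are sub-Poissonian at every nonzero amplitude. For the London and the modified London states we prove that the Mandel parameter changes sign exactly once, and we obtain the times, heights and shapes of the revivals of the atomic inversion and of their echoes at large amplitude.
\end{abstract}

\section{Introduction}
The coherent states of the harmonic oscillator \cite{Glauber} have several properties, each of which has been used to define coherent states of other systems. They are displaced vacua \cite{Perelomov}, they are eigenstates of a lowering operator \cite{Barut}, and they resolve the identity \cite{Klauder}. A family built from one of these properties need not have the others.

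Le\'on-Montiel {\it et al.} \cite{Leon} displaced the vacuum with the phase operator $V=\sum_{n\ge0}|n\rangle\langle n+1|$ of London \cite{London} and of Susskind and Glogower \cite{Susskind}. The resulting London, or Susskind--Glogower, coherent states are
\begin{equation}
|z\rangle_L=e^{zV^\dagger-z^*V}|0\rangle=\frac1x\sum_{n=1}^\infty nJ_n(2x)e^{i(n-1)\theta}|n-1\rangle,\qquad z=xe^{i\theta}.\label{London}
\end{equation}
They also describe light launched into the first guide of a semi-infinite waveguide array.

No positive weight was known for which these states resolve the identity. Gazeau \cite{Gazeau} obtained one after replacing the factor $n$ in (\ref{London}) by $\sqrt n$. Moya-Cessa and Guerrero \cite{MG} showed that these modified London states come from a nonunitary displacement of the vacuum. From numerical plots they reported sub-Poissonian statistics up to $x\approx6$ and ringing revivals of the atomic inversion. Further numerical studies of the statistics appear in \cite{Curado,GHMZ}.

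Gazeau, Hussin, Moran and Zelaya \cite{GHMZ} stated the existence of a weight for the original states (\ref{London}) as an open problem, and noted that there might be none. Guerrero and Moya-Cessa \cite{GM} wrote it as a generalized moment problem. They obtained a resolution with a nonlocal kernel on a circle and, on the plane, a frame with bounds $1$ and $4/3$ instead of an exact resolution.

Here we solve the problem. We prove that
\begin{equation}
\int_{\mathbb C}\frac{d^2z}{\pi}\,w_L(x)\,|z\rangle_L\,{}_L\langle z|=\hat I,\qquad
w_L(x)=\pi^2x\,[J_0(2x)J_1(2x)+Y_0(2x)Y_1(2x)]>0,\label{main}
\end{equation}
where $Y_n$ is the Bessel function of the second kind. Unitary displacement and resolution of the identity therefore hold in the same family. Section 2 derives (\ref{main}) from a general construction that also contains Gazeau's states. Section 3 determines the sub-Poissonian ranges of both families and gives London-type states for which the range is unlimited. Section 4 gives asymptotic formulas, with error terms, for the ringing revivals.

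\section{Resolution of the identity for the displaced vacuum}
We put $R=2x$, and Bessel functions written without argument are evaluated at $R$. For positive numbers $h_1,h_2,\dots$ of at most exponential growth we define
\begin{equation}
|z;h\rangle=\frac1{\sqrt{S(R)}}\sum_{n=1}^\infty\sqrt{h_n}\,J_n\,e^{i(n-1)\theta}|n-1\rangle,\qquad S(R)=\sum_{n=1}^\infty h_nJ_n^2,\label{family}
\end{equation}
with $|0;h\rangle=|0\rangle$. Throughout, $n$ is the number of photons plus one. For $h_n=n^s$ we write $S_s$ for $S$. The modified states correspond to $s=1$ and the London states to $s=2$.

Our starting point is the addition theorem \cite{Watson}
\begin{equation}
\sum_{n=-\infty}^\infty J_n^2e^{in\varphi}=J_0\big(2R\sin(\varphi/2)\big).\label{Graf}
\end{equation}
Its Taylor coefficients at $\varphi=0$ give
\begin{equation}
S_2=\frac{R^2}4,\qquad S_4=\frac{3R^4}{16}+\frac{R^2}4.\label{even}
\end{equation}
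Let $K_0$ be the Macdonald function, which is positive and satisfies $\int_0^\infty K_0(aR)J_0(bR)R\,dR=(a^2+b^2)^{-1}$ for $a>0$ and real $b$. Taking Fourier coefficients in (\ref{Graf}), we find for $v>0$
\begin{equation}
\int_0^\infty J_n^2\,K_0\big(2R\sinh(v/2)\big)R\,dR=\frac1{2\pi}\int_0^{2\pi}\frac{\cos n\varphi\,d\varphi}{2(\cosh v-\cos\varphi)}=\frac{e^{-nv}}{2\sinh v}.\label{K0}
\end{equation}
This is a case of a tabulated integral \cite[\S6.522]{GR}. It shows that every decaying exponential in $n$ is a sequence of moments of $J_n^2$ with a positive weight. Superposing exponentials gives the following result.

\medskip
{\it Suppose that $1/h_n=\int_{(0,\infty)}e^{-nv}dM(v)$ for all $n\ge1$, with $M$ a positive measure. Then}
\begin{equation}
\int_{\mathbb C}\frac{d^2z}\pi\,w\,|z;h\rangle\langle z;h|=\hat I,\qquad
w=4S(R)\int_{(0,\infty)}\sinh v\;K_0\big(2R\sinh(v/2)\big)\,dM(v).\label{general}
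\end{equation}

The weight is positive, and it is finite for $R>0$ because $\int e^{-v}dM<\infty$. To prove (\ref{general}), take a normalizable $|\psi\rangle=\sum_{n\geq1}\psi_n|n-1\rangle$. Parseval's formula in $\theta$ gives
\begin{equation}
\int\frac{d^2z}\pi\,w\,|\langle z;h|\psi\rangle|^2=\sum_{n\geq1}|\psi_n|^2\,\frac{h_n}2\int_0^\infty\frac wS\,J_n^2\,R\,dR
=\sum_{n\geq1}|\psi_n|^2h_n\int e^{-nv}dM(v)=\langle\psi|\psi\rangle .
\end{equation}
We used (\ref{K0}), and all exchanges are allowed because the integrands are nonnegative. Polarization yields (\ref{general}) in the usual weak sense.

The powers $h_n=n^s$ with $s>0$ correspond to $dM=v^{s-1}dv/\Gamma(s)$. With $y=2R\sinh(v/2)$ we have $y\,dy=R^2\sinh v\,dv$, so that
\begin{equation}
w=\frac{4S_s}{\Gamma(s)R^2}\int_0^\infty v^{s-1}K_0(y)\,y\,dy .
\end{equation}
For $s=1$ this is Gazeau's weight $S_1/x^2$. For $s=2$ the prefactor equals one. Integrating by parts with $(yK_1)'=-yK_0$ and putting $v=2u$, we obtain
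\begin{equation}
w_L=4R\int_0^\infty\sinh u\;K_1(2R\sinh u)\,du .
\end{equation}
Nicholson's formula \cite[\S13.73]{Watson} states that
\begin{equation}
J_0^2+Y_0^2=\frac8{\pi^2}\int_0^\infty K_0(2R\sinh u)\,du .
\end{equation}
Its derivative gives $w_L=\frac12\pi^2R\,(J_0J_1+Y_0Y_1)$, which proves (\ref{main}). In other words, the moment problem of \cite{GM} is solved by
\begin{equation}
\int_0^\infty J_n^2\,(J_0J_1+Y_0Y_1)\,dR=\frac1{\pi^2n^2},\qquad n\ge1 .
\end{equation}
For large $x$ we have $w_L\sim\pi/(4x)$, which has the form of the weight used for the frame in \cite{GM}.

Two other choices are worth recording, both with $\beta>0$. The measure $(v-\beta)dv$ on $v>\beta$ gives $h_n=n^2e^{\beta n}$. These are the normalized states $\exp(e^{\beta/2}zV^\dagger-e^{-\beta/2}z^*V)|0\rangle$, as follows by applying $e^{\beta\hat n/2}$ to (\ref{London}), with $\hat n$ the number operator. A unit mass at $v=\beta$ gives the \emph{exponential London states}
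\begin{equation}
h_n=e^{\beta n},\qquad w=4S(R)\sinh\beta\;K_0\big(2R\sinh(\beta/2)\big).\label{expo}
\end{equation}

Some growth of $h_n$ is necessary. {\it If $h_n$ is bounded, no positive measure on $\mathbb C$ gives a resolution of the identity. In particular, the states with $h_n=n^s$ resolve the identity if and only if $s>0$.}

Indeed, the diagonal elements of a resolution would give a positive measure $m$ on $R>0$ with $\int J_n^2dm=1/h_n$ for $n\ge2$. Let $f_N=N^{-1}\sum_{n=2}^{N+1}J_n^2$. By (\ref{Graf}), $f_N\le1/(2N)$, which is less than $2/R$ if $N+1>R/2$. If $N+1\le R/2$, the bound $J_n^2\le(2/\pi)(R^2-n^2)^{-1/2}$ \cite[\S13.74]{Watson} gives $f_N\le 1/R$. Also $f_N=O(R^4)$ at the origin, uniformly in $N$.

The function $J_2^2+J_3^2$ has no positive zeros, and it behaves as a multiple of $R^4$ at the origin and of $1/R$ at infinity. Hence $f_N\le C(J_2^2+J_3^2)$ with $C$ independent of $N$. Dominated convergence gives $N^{-1}\sum_{n=2}^{N+1}1/h_n\to0$, which is impossible for bounded $h_n$.

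\section{Statistical properties of the London-type states}
The probability of $n-1$ photons in (\ref{family}) is $P_{n-1}=h_nJ_n^2/S$, and the Mandel parameter is
\begin{equation}
Q=\frac{\langle n^2\rangle-\langle n\rangle^2}{\langle n\rangle-1}-1 .
\end{equation}
We denote it by $Q_1$ for the modified states and by $Q_2$ for the London states. Define
\begin{equation}
B=J_0^2+J_1^2,\qquad A=RB-J_0J_1,\qquad\mu=\tfrac43RA+J_0^2+\tfrac13J_1^2 .\label{ABmu}
\end{equation}
From $J_0'=-J_1$ and $J_1'=J_0-J_1/R$ we get
\begin{equation}
B'=-\frac{2J_1^2}R,\qquad A'=\frac{J_0J_1}R,\qquad R\mu'=\mu-B .\label{der}
\end{equation}
The recurrence relations give $4nJ_nJ_n'=R(J_{n-1}^2-J_{n+1}^2)$. Summing over $n$, we find $S_1'=RB/2$ and $S_3'=R(J_0^2+4S_1)/2$. Together with (\ref{der}) this shows that $S_1=RA/2$ and $S_3=R^2\mu/4$. These sums appear in other forms in \cite{MG,Leon}.

Let $G=2A/R$. By (\ref{even}), the modified states have $\langle n\rangle=1/G$ and $\langle n^2\rangle=\mu/G$, while the London states have $\langle n\rangle=\mu$ and $\langle n^2\rangle=1+3R^2/4$. Therefore
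\begin{equation}
Q_1=\frac F{1-G},\quad F=\mu-1+G-\frac1G;\qquad\quad Q_2=\frac\Delta{\mu-1},\quad\Delta=\frac34R^2+2-\mu-\mu^2.\label{Q12}
\end{equation}
Both denominators are positive for $R>0$, since $\langle n\rangle>1$. The signs of $F$ and $\Delta$ are determined in the Appendix, with the following outcome.

\medskip
{\it For $s=1,2$ there is an amplitude $x_s$ such that $Q_s<0$ for $0<x<x_s$ and $Q_s>0$ for all $x>x_s$. It satisfies}
\begin{equation}
7.0<x_1<7.1,\qquad 13.47<x_2<13.49 .\label{thresholds}
\end{equation}

The first value corrects the estimate $x\approx6$ of \cite{MG}. The second proves the numerical value $13.48$ of \cite{Leon}. Thus the modification, which is not needed for a resolution of the identity, almost halves the sub-Poissonian range of amplitudes.

The construction of Section 2 allows us to remove the threshold altogether.

\medskip
{\it For $\beta\ge1$ the exponential London states (\ref{expo}) are sub-Poissonian for every $z\ne0$. For every $\beta>0$,}
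\begin{equation}
\lim_{x\to\infty}Q=-1+\tfrac12\tanh(\beta/2).\label{limit}
\end{equation}

Suppose first that $R\le3.8$. Then $R$ is below the first positive zero $j_{n,1}$ of every $J_n$ with $n\ge1$, so these functions are positive. The ratio $r_n=J_{n+1}/J_n=\sum_k2R/(j_{n,k}^2-R^2)$ decreases with $n$, because the zeros increase with the order \cite[Ch.~XV]{Watson}. The recurrence relation reads $(n+1)r_n=\frac R2(1+r_nr_{n+1})$, so $(n+1)r_n$ decreases too. Since $n/(n+1)^2$ decreases, the function
\begin{equation}
f(m)=(m+1)\frac{P_{m+1}}{P_m}=e^\beta nr_n^2,\qquad n=m+1,
\end{equation}
is strictly decreasing in the photon number $m$. Now $\langle f(m)\rangle=\langle m\rangle$ and $\langle mf(m)\rangle=\langle m(m-1)\rangle$. Hence $\langle m\rangle Q$ is the covariance of $m$ and $f(m)$, which is negative.

For larger $R$ we compare with the distribution proportional to $e^{\beta n}J_n^2$ on all the integers. By (\ref{Graf}) its total mass is $I_0(u)$, with $u=2R\sinh(\beta/2)$. Differentiating $\ln I_0(u)$ with respect to $\beta$, we find its mean and variance,
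\begin{equation}
\bar n=\frac p{2T},\qquad \mathcal V=\frac p4+\frac q{4T^2},\label{twosided}
\end{equation}
where $T=\tanh(\beta/2)$, $p=uI_1(u)/I_0(u)$ and $q=u^2(\ln I_0(u))''=u^2-p^2-p$. Here $q>0$, because $(\ln I_0)''$ is the variance of $\cos\varphi$ under the weight $e^{u\cos\varphi}$.

We need the bound $q<1$, which is of a classical type \cite{Amos} and has a short proof. Bessel's equation gives
\begin{equation}
u\frac{dp}{du}=p+q,\qquad u\frac{dq}{du}=p+q-2pq .
\end{equation}
Thus $q-p$ decreases from zero, so $q<p$. At a first point with $q=1$ we would have $u\,dq/du=1-p<0$, a contradiction. It follows that $q<1$ and $p>\sqrt{u^2-3/4}-1/2$.

By (\ref{twosided}), the inequality $\mathcal V<\bar n-1$ holds as soon as
\begin{equation}
p\ge\frac{1+4T^2}{T(2-T)} .\label{cond}
\end{equation}
For $\beta\ge1$ we have $T>0.46$, and the right-hand side increases with $T$ in this range. Let $R\ge3.8$. If $T\le0.6$, then $u>3.96$ and $p>3.3$, while the right-hand side is below $2.91$. If $T\ge0.6$, then $u\ge5.7$ and $p>5.1$, while the right-hand side is below $5$. So (\ref{cond}) holds, and the function $(n-\bar n)^2-(n-1)$ has negative average over all the integers.

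This function is positive for $n\le0$, so its average stays negative when those terms are removed. For the physical distribution we conclude that
\begin{equation}
\langle n^2\rangle-\langle n\rangle^2\le\langle(n-\bar n)^2\rangle<\langle n\rangle-1,
\end{equation}
that is, $Q<0$.

Finally, for fixed $\beta>0$ the sums $\sum_{n\le0}|n|^je^{\beta n}J_n^2$ are bounded in $R$, whereas $I_0(u)$ grows exponentially. The physical mean and variance of $n$ therefore differ from (\ref{twosided}) by terms that tend to zero. Since $p\to\infty$ and $q<1$, we obtain (\ref{limit}). For instance, $\beta=1$ gives $Q\to-0.77$ to two decimals, and the limit approaches the number-state value $-1$ as $\beta\to0$.

\section{Interaction with a resonant two-level atom}
With the convention of \cite{MG} for the coupling constant $\lambda$, the inversion of an initially excited atom is
\begin{equation}
W=\frac1{S_s}\sum_{n=1}^\infty n^sJ_n^2\cos(\tau\sqrt n),\qquad\tau=\lambda t=2\sigma\sqrt R .
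\end{equation}
We take $s=1$ or $2$ and let $R\to\infty$, with the scaled time $\sigma$ in a compact subset of $(0,\infty)$. By (\ref{even}) and (\ref{Abound}) below, $S_s=\gamma_sR^s(1+O(R^{-2}))$, where $\gamma_1=1/\pi$ and $\gamma_2=1/4$.

Ringing revivals were related to oscillating photon distributions in \cite{Satya}. Revivals have been analysed by Poisson summation \cite{Fleischhauer} and through the generating function of the distribution \cite{Pimenta,Pavlik}. We follow the second approach, since (\ref{Graf}) supplies the generating function.

For real $n$, with $\sqrt n=i\sqrt{|n|}$ when $n<0$,
\begin{equation}
e^{i\tau\sqrt n}=\int_0^\infty k(\varphi)e^{in\varphi}d\varphi,\qquad k(\varphi)=\frac{\tau e^{-i\pi/4}}{2\sqrt\pi}\,\varphi^{-3/2}e^{iR\sigma^2/\varphi}.\label{sub}
\end{equation}
This improper integral is the boundary value of $\int_0^\infty\varphi^{-3/2}e^{-a/\varphi-b\varphi}d\varphi=\sqrt{\pi/a}\,e^{-2\sqrt{ab}}$. We extend the sum $\sum n^sJ_n^2e^{i\tau\sqrt n}$ to all integers, which changes it by at most $e^{-\tau}$ when $\tau\geq 2s$.

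Choose $\varphi_*\le\sigma/2$ for all the $\sigma$ considered, and a smooth function $\chi$ equal to $0$ for $\varphi\le\varphi_*/2$ and to $1$ for $\varphi\ge\varphi_*$. For $|n|\le2R$, the derivative of the phase in (\ref{sub}) has modulus at least $R\sigma^2/(2\varphi^2)$ on the support of $1-\chi$. Repeated integration by parts shows that this part of the integral is smaller than any power of $1/R$. For $|n|>2R$ the same part is $O(\tau)$, and $|J_n|\le(e/4)^{|n|}$. We may therefore replace $k$ by $\chi k$.

We now sum over $n$ with (\ref{Graf}) and integrate by parts $s$ times, using
\begin{equation}
(i\partial_\varphi)^s(\chi k)=k\,[\chi R^s(\sigma/\varphi)^{2s}+O(R^{s-1})],\qquad \varphi\ge\varphi_*/2 .
\end{equation}
Since $|J_0(y)|\le|y|^{-1/2}$, the integral of $|k\,J_0(2R\sin(\varphi/2))|$ over this range is $O(1)$. Inserting Bessel's integral for $J_0$, we arrive at
\begin{equation}
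W=\mathrm{Re}\,\frac{\sigma\sqrt R\,e^{-i\pi/4}}{2\pi^{3/2}\gamma_s}\int_0^\infty\!\!\int_{-\pi}^\pi\chi\,\Big(\frac\sigma\varphi\Big)^{2s}\frac{e^{iR\Psi}}{\varphi^{3/2}}\,d\vartheta\,d\varphi+O(R^{-1}),\qquad
\Psi=\frac{\sigma^2}\varphi+2\sin\frac\varphi2\cos\vartheta .\label{double}
\end{equation}

The critical points of $\Psi$ satisfy
\begin{equation}
\sin(\varphi/2)\sin\vartheta=0,\qquad \cos(\varphi/2)\cos\vartheta=\sigma^2/\varphi^2 .
\end{equation}
At those with $\varphi=2\pi k$ the Hessian determinant is $-\sin^2\vartheta$, which vanishes only if $\sigma=2\pi k$. At the others the Hessian is diagonal, $\Psi_{\vartheta\vartheta}\ne0$, and
\begin{equation}
\Psi_{\varphi\varphi}=\frac{|\cos(\varphi/2)|}{2\varphi}\,[4-\varphi\tan(\varphi/2)] .
\end{equation}
For $k\geq0$, let $\varphi_k$ be the unique root of $\varphi\tan(\varphi/2)=4$ in $(2\pi k,2\pi k+\pi)$, and put
\begin{equation}
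C_k=|\cos(\varphi_k/2)|,\qquad\sigma_k=\varphi_k\sqrt{C_k},\qquad\kappa_k=\frac{C_k(24+\varphi_k^2)}{8\varphi_k^2}.
\end{equation}
Because $\varphi^2|\cos(\varphi/2)|$ increases on $[2\pi k,\varphi_k]$, we have $2\pi k<\sigma_k<2\pi k+\pi$. Degenerate critical points thus occur only at the distinct times $2\pi k$ and $\sigma_k$, with one such point at each. They lead to the following three statements.

\medskip
(a) Collapse. {\it On compact subsets of $(0,\infty)$ containing none of the times $2\pi k$ and $\sigma_k$, we have $W=O(R^{-1/2})$.}

\medskip
(b) Revivals. {\it Fix $k\geq1$, and let $L=2\pi k$ and $\tau=2L\sqrt R+\eta\sqrt L$. Uniformly for bounded $\eta$,}
\begin{equation}
W=\frac{1}{\pi\gamma_s(LR)^{1/4}}\,\mathrm{Re}\Big[e^{i(LR+\eta\sqrt{LR})}\int_{-\infty}^\infty e^{-i(y^4+\eta y^2)}dy\Big]+O(R^{-2/5}).\label{cusp}
\end{equation}

(c) Echoes. {\it Fix $k\geq0$, and let $\zeta=(\tau^2-4R\sigma_k^2)/[4\varphi_k^2(\kappa_kR)^{1/3}]$. Uniformly for bounded $\zeta$,}
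\begin{equation}
W=\frac{C_k^s}{2\gamma_s(\kappa_kR)^{1/3}}\,\mathrm{Ai}(\zeta)\,\sin\Big(\frac{\tau^2+32RC_k}{4\varphi_k}\Big)+O(R^{-1/2}).\label{fold}
\end{equation}

To prove (a), we split (\ref{double}) with a partition of unity that is periodic in $\varphi$. By stationary phase with parameters \cite[\S7.7]{Hormander}, a piece containing only nondegenerate critical points contributes $O(R^{-1/2})$ to $W$. This is uniform over distant periods, because there $\Psi$ tends with all its derivatives to $2\sin(\varphi/2)\cos\vartheta$, whose critical points are nondegenerate. The amplitude and its derivatives are $O(\varphi^{-2s-3/2})$, so the contributions are summable. The same argument reduces (b) and (c) to a small neighbourhood of the degenerate point.

For (b), put $\sigma=L+\delta$ and $\varphi=L+\psi$, and shift $\vartheta$ by $\pi$ if $k$ is odd. Then
\begin{equation}
\Psi=L+2\delta+\frac{(\psi-\delta)^2}{L+\psi}-\frac{\psi\vartheta^2}2+O(|\psi|^3+|\psi|\vartheta^4).
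\end{equation}
Since $\Psi_{\psi\psi}=2/L$ at the origin, ordinary stationary phase applies in $\psi$. The critical point is $\psi=\delta+L\vartheta^2/4+O((|\delta|+\vartheta^2)^2)$. The critical value is a smooth function, even in $\vartheta$, of the form
\begin{equation}
\Lambda=L+2\delta-\frac{\delta\vartheta^2}2-\frac{L\vartheta^4}{16}+O\big((|\delta|+\vartheta^2)^3\big).
\end{equation}
Up to $O(R^{-1})$, the contribution to $W$ is $(2\pi\gamma_s)^{-1}\mathrm{Re}\int g\,e^{iR\Lambda}d\vartheta$, where $g=1+O(|\delta|+\vartheta^2)$ is smooth and has small support in $\vartheta$.

Here $\delta=\frac12\eta\sqrt{L/R}$. On $|\vartheta|\le R^{-1/5}$, replacing $g$ by $1$ and dropping the remainder in $\Lambda$ costs $O(R^{-2/5})$. On each side of this interval $\Lambda_\vartheta$ is monotone, with modulus at least a constant times $R^{-3/5}$. Van der Corput's lemma \cite[Ch.~VIII]{Stein} bounds these parts by $O(R^{-2/5})$, and it does the same for the tails of the integral with the quartic phase. The substitution $\vartheta=2(LR)^{-1/4}y$ gives (\ref{cusp}).

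For (c), we integrate over $\vartheta$ and use $J_0(y)=\sqrt{2/(\pi y)}\cos(y-\pi/4)+O(y^{-3/2})$ for $y\to+\infty$. Of the two resulting phases, only $\Phi=\sigma^2/\varphi+2|\sin(\varphi/2)|$ can be stationary near $\varphi_k$. Using $|\sin(\varphi_k/2)|=4C_k/\varphi_k$, we find
\begin{equation}
\Phi(\varphi_k+\psi)=\frac{\sigma^2+8C_k}{\varphi_k}-d\,\psi-\frac{\kappa_k}3\psi^3+O(|d|\psi^2+\psi^4),\qquad d=\frac{\sigma^2-\sigma_k^2}{\varphi_k^2}=O(R^{-2/3}).
\end{equation}
By the uniform Airy expansion \cite[Theorem 7.7.18]{Hormander}, the integral of $e^{iR\Phi}$ against a smooth amplitude equal to one at $\varphi_k$ is
\begin{equation}
2\pi(\kappa_kR)^{-1/3}\mathrm{Ai}(\zeta)\,e^{iR(\sigma^2+8C_k)/\varphi_k}+O(R^{-2/3}).
\end{equation}
The remaining factor is $-i\sigma C_k^s\varphi_k^{-3/2}(4C_k/\varphi_k)^{-1/2}/(2\pi\gamma_s)$, which equals $-iC_k^s/(4\pi\gamma_s)$ at $\sigma=\sigma_k$. Taking the real part gives (\ref{fold}).

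Equations (\ref{cusp}) and (\ref{fold}) are the Pearcey and Airy patterns of cusp and fold caustics, which are known in other quantum dynamics \cite{Kirkby}. At $\eta=0$ the envelope of the $k$th revival is $\Gamma(1/4)/[2\pi\gamma_s(4\pi kx)^{1/4}]$. It fades as $x^{-1/4}$, whereas for Glauber states the height is asymptotically independent of the amplitude \cite{Fleischhauer,Pavlik}. The London revivals are higher than the modified ones by the factor $4/\pi$.

Each revival is followed by exactly one echo of order $x^{-1/3}$. There is also an echo at $\sigma_0\approx1.48$, before a quarter of the first revival time has elapsed. The relation $\varphi_k=2\pi k+2\arccos C_k$ shows where the echoes come from: $2\arccos(n/R)$ is the local frequency with which $J_n^2$ oscillates in $n$, so the $k$th echo is produced by the oscillations of the photon distribution near $n=C_kR$.

\section{Conclusions}
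London coherent states resolve the identity with the positive weight (\ref{main}). They belong, with the modified states, to a class whose weights are superpositions of Macdonald functions, and among the powers $h_n=n^s$ a resolution exists exactly for $s>0$. The London and modified states each have a single sub-Poissonian interval. The exponential London states with $\beta\ge1$ resolve the identity and are sub-Poissonian at all nonzero amplitudes; we do not claim that this range of $\beta$ is optimal. At large amplitude and fixed revival number, the ringing of the atomic inversion consists of a Pearcey revival followed by an Airy echo.

\appendix
\section{}
Here we determine the signs of the functions $F$ and $\Delta$ of (\ref{Q12}). We use the constants
\begin{equation}
c=\frac8{3\pi}=0.8488263\ldots,\qquad a=\frac34-c^2=0.0294938\ldots,\qquad b=c-\frac\pi4=0.0634282\ldots
\end{equation}

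By (\ref{der}), $(A+J_0^2/2R)'=-J_0^2/2R^2$ and $(\mu/R)'=-B/R^2$. Moreover $A\to2/\pi$ and $\mu/R\to c$ at infinity. Hence
\begin{equation}
A=\frac2\pi-\frac{J_0^2}{2R}+\int_R^\infty\frac{J_0^2(u)}{2u^2}du,\qquad\mu=cR+\varepsilon,\qquad\varepsilon=R\int_R^\infty\frac{B(u)}{u^2}du .
\end{equation}
Since $B$ decreases, $0<\varepsilon<B$, and (\ref{der}) gives $c-B/R<\mu'<c$. The inequality $J_0^2\le2/(\pi R)$ \cite[\S13.74]{Watson} yields
\begin{equation}
1-\frac1{2R^2}\le\frac{\pi A}2\le1+\frac1{4R^2}.\label{Abound}
\end{equation}
As $|RB-A|=|J_0J_1|\le B/2$, for $R>1$ the quantity $\pi RB/2$ lies between
\begin{equation}
\rho_-(R)=\frac{1-1/(2R^2)}{1+1/(2R)}\qquad\text{and}\qquad\rho_+(R)=\frac{1+1/(4R^2)}{1-1/(2R)} .
\end{equation}
The first function increases and the second decreases, so also
\begin{equation}
\rho_-(R)\le\pi R\varepsilon\le\rho_+(R).\label{eps}
\end{equation}

For small $R$ we use power series in $y=R^2$. From the series of $J_0^2$ and from (\ref{der}),
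\begin{equation}
G=\sum_{k\ge0}g_k(-y)^k,\qquad\mu=-\sum_{k\ge0}\frac{k+1}{2k-1}\,g_k(-y)^k,\qquad g_k=\frac{(1/2)_k}{k!\,(k+1)!^2}.
\end{equation}
The coefficients $g_0,\dots,g_4$ are $1$, $1/8$, $1/96$, $5/9216$ and $7/368640$. For $y\le7$, the series of $G$, $\mu$ and $\mu+G$ alternate with decreasing terms from $k=0$, $1$ and $3$ on, respectively. Since $g_3-7g_4>1/2500$, we obtain
\begin{equation}
G\le1-\frac y8+\frac{y^2}{96}-\frac{y^3}{2500},\qquad\mu\ge1+\frac y4-\frac{y^2}{96},\qquad\mu-1+G\le1+\frac y8 .
\end{equation}
Therefore, for $0<y\le7$,
\begin{align}
GF=G(\mu-1+G)-1&\le y^2\Big[-\frac1{192}+\Big(\frac1{768}-\frac1{2500}\Big)y-\frac{y^2}{20000}\Big]<0,\\
\Delta&\le y^2\Big[\frac1{32}-\Big(\frac14-\frac y{96}\Big)^2\Big]<0 .
\end{align}
The first bracket has negative discriminant, and the second is increasing and is negative at $y=7$. Both families are thus sub-Poissonian for $0<R\le2.6$.

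For the London states we write
\begin{equation}
\Delta=aR^2-cR+2-(2cR+1)\varepsilon-\varepsilon^2 .\label{Delta}
\end{equation}
The convex polynomial $aR^2-cR+2$ is negative at $R=2.6$ and at $R=26$, so $\Delta<0$ between these points. For $R\ge26$, equation (\ref{eps}) gives $0.98\le\pi R\varepsilon\le1.02$, and
\begin{equation}
\Delta'=\tfrac32R-(2\mu+1)\mu'>2aR-c(1+2\varepsilon)>0 .
\end{equation}
At $R=26.94$ the polynomial in (\ref{Delta}) is below $0.539$, and the subtracted terms exceed $0.541$. At $R=26.98$ the polynomial exceeds $0.567$, and the subtracted terms are below $0.564$. Hence $\Delta$ has a single positive zero, and it lies between these two points.

For the modified states, $F=cR+\varepsilon-1-R/(2A)+2A/R$ is an increasing function of $A$ and of $\varepsilon$. For $R\ge2.6$, equations (\ref{Abound}) and (\ref{eps}) give
\begin{equation}
F\le bR-1+\frac1R\Big[\frac{\rho_+(R)}\pi+\frac\pi{16}+\frac4\pi+\frac1{\pi R^2}\Big]\le bR-1+\frac{1.93}R .
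\end{equation}
The last expression is convex and is negative at $R=2.6$ and at $R=13$, so $F<0$ between them. For $R\ge13$ our bounds give $B<0.052$ and $0.634<A<0.638$. Using $|A'|\le B/(2R)$, we find
\begin{equation}
F'\ge c-\frac BR-\frac1{2A}-\frac B{4A^2}-\frac B{R^2}-\frac{2A}{R^2}>0.01 .
\end{equation}
Thus $F$ also has a single positive zero. To locate it we use the tabulated values \cite[Table 9.1]{AS}
\begin{equation}
J_0(14)=0.171073,\quad J_1(14)=0.133375,\quad J_0(14.2)=0.141369,\quad J_1(14.2)=0.162611 .
\end{equation}
Substituted in (\ref{ABmu}) and (\ref{Q12}), they give $F(14)=-0.010$ and $F(14.2)=0.007$, each with an error below $0.001$. Since $R=2x$, this proves (\ref{thresholds}).

\end{document}
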